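\documentclass{amsart}

\title[A short proof that $({\mathbf Q},+)$ is not automatic]{A short proof that the additive group of the rationals is not automatic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{automatic structures, FA-presentable, abelian groups, chains of subgroups}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\len}{len}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Tsankov's theorem that $(\Q,+)$ has no automatic presentation. It covers all the groups in his theorem, both torsion-free and torsion, and uses a count of disjoint translates in place of Freiman's theorem.
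\end{abstract}

\maketitle

\section{Introduction}

To check that one natural number is the sum of two others, it is enough to scan their decimal expansions once, remembering nothing but the current carry. Terminating decimal fractions can be handled in the same way. The usual rule for adding arbitrary fractions, on the other hand, involves multiplication, and one may ask whether a better notation would allow a check with bounded memory here too. The question is made precise by the notion of an automatic structure, due to Hodgson~\cite{H} and Khoussainov--Nerode~\cite{KN}.

Let $\Sigma^*$ be the set of words over a finite alphabet $\Sigma$. A relation $R\sub(\Sigma^*)^k$ is \emph{regular} if it is recognized by a finite automaton that reads $k$ words in parallel, the shorter ones being padded at the end with a blank symbol. Regular relations are closed under Boolean operations and projections, so a relation that is first order definable from regular ones is again regular.

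\begin{defn}
An abelian group $Z$ is \emph{FA-presentable}, or has an \emph{automatic presentation}, if it is isomorphic to a group $(D,+)$ where $D\sub\Sigma^*$ and the graph of $+$ are regular.
\end{defn}

Examples include $\Z$, the groups $\Z[1/n]$, and the Pr\"ufer groups $\Z(p^\infty)$; see Nies~\cite{N} for a survey. Khoussainov, Nies, Rubin, and Stephan~\cite{KNRS} showed that an FA-presentable abelian group has no free subgroup of infinite rank. Khoussainov's question whether $\Q$ is FA-presentable was settled by Tsankov~\cite{T}, whose theorem we reprove here. Recall that $Z$ is \emph{$p$-divisible} if $pZ=Z$.

\begin{theorem}[Tsankov]\label{th:main}
An abelian group $Z$ is not FA-presentable in either of the following cases:
\begin{enumerate}
\item[(a)] $Z$ is nonzero, torsion-free, and $p$-divisible for infinitely many primes $p$;
\item[(b)] $Z=\bigoplus_{p\in I}\Z(p^\infty)$ for an infinite set $I$ of primes.
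\end{enumerate}
In particular, neither $\Q$ nor $\Q/\Z$ is FA-presentable.
\end{theorem}

Tsankov sorts the elements of $Z$ by the lengths of their codes, obtaining finite sets $A_0\sub A_1\sub\cdots$ with small doubling. He covers these by progressions of bounded rank, using Freiman's theorem in case~(a) and its extension by Green and Ruzsa~\cite{GR} in case~(b). He then shows, by the geometry of numbers, that division by large primes forces the rank up. Building on his work, Braun and Str\"ungmann~\cite{BS} strengthened~(a): an FA-presentable torsion-free abelian group is an extension of a free abelian group of finite rank by a finite sum of Pr\"ufer groups. We neither use nor reprove their result.

The proof below needs no structure theorem for sets with small doubling and no geometry of numbers. It looks only at the indices in the chain of subgroups generated by the $A_n$. Counting shows that few large indices can occur close together, whereas $p$-divisibility makes indices of size at least $p$ recur with bounded gaps. For infinitely many $p$, these two facts are incompatible.

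From~\cite{T} we keep the sets $A_n$, and the device of choosing a rapidly increasing sequence of primes and using them in decreasing order. The count adapts an argument of Breuillard, Green, and Tao~\cite[Lemmas~2.2(i) and~3.1]{BGT}, whose main idea they attribute to Gleason. What is added here is the observation that this count, applied to the groups generated by the $A_n$, suffices for the whole theorem.

Section~\ref{s:comb} contains the counting lemma. In Section~\ref{s:proof} we apply it to automatic presentations and settle the case of $\Q$, and in Section~\ref{s:other} we check that the other groups of Theorem~\ref{th:main} satisfy the same hypotheses.

For subsets $A,B$ of an abelian group, we write $A\pm B=\{a\pm b: a\in A,\ b\in B\}$ and $pA=\{pa:a\in A\}$, and $\langle A\rangle$ is the subgroup generated by $A$. Indices of subgroups are allowed to be infinite.

\section{A lemma from additive combinatorics}\label{s:comb}

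Let $C$ be a positive integer and let $A_0,A_1,\ldots$ be finite subsets of an abelian group such that
\begin{enumerate}
\item[(i)] $0\in A_0\sub A_1\sub\cdots$;
\item[(ii)] $A_n-A_n\sub A_{n+1}$ for all $n$;
\item[(iii)] $|A_{n+1}|\le C|A_n|$ for all $n$.
\end{enumerate}
Given such a sequence, we always write $G_n=\langle A_n\rangle$.

\begin{lemma}\label{l:count}
For every $m\ge1$, the set
\[ J_m=\{\,0\le n<m : [G_{n+1}:G_n]>C^{m+1-n}\,\} \]
has at most $C^3$ elements.
\end{lemma}

\begin{proof}
Let $n\in J_m$, put $B=A_m\cap G_{n+1}$, and let $S$ be the image of $B$ in $G_{n+1}/G_n$. Choose one representative $b\in B$ for each element of $S$. The sets $b-A_n$ are contained in $A_{m+1}$ and lie in different cosets of $G_n$, so
\[ |S|\le |A_{m+1}|/|A_n|\le C^{m+1-n}<[G_{n+1}:G_n]. \]
Thus $S$ is a proper subset of $G_{n+1}/G_n$. It contains $0$ and generates this group, because $A_{n+1}\sub B$. Hence it is not closed under subtraction, and we can choose $x_n\in B-B$ outside $B+G_n$. Then
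\begin{equation}\label{eq:xn}
x_n\in A_{m+1}\cap G_{n+1}\quad\text{and}\quad x_n\notin A_m+G_n,
\end{equation}
the latter because $x_n\in a+G_n$ with $a\in A_m$ would force $a\in B$.

If $k<n$ are in $J_m$, then $x_k\in G_{k+1}\sub G_n$, so $x_n-x_k\notin A_m$ by \eqref{eq:xn}. As $A_{m-1}-A_{m-1}\sub A_m$, the sets $x_n-A_{m-1}$, $n\in J_m$, are pairwise disjoint. They all lie in $A_{m+2}$, whence $|J_m|\le|A_{m+2}|/|A_{m-1}|\le C^3$.
\end{proof}

\section{The main argument and the case of the rationals}\label{s:proof}

We use two standard facts about automata (compare \cite{KNRS,T}) and include their proofs. Automata are taken to be deterministic, and $L^{\le n}$ denotes the set of words of length at most $n$ in $L\sub\Sigma^*$.

\begin{lemma}\label{l:growth}
If $L\sub\Sigma^*$ is recognized by an automaton with $s$ states, then $|L^{\le n+1}|\le(1+|\Sigma|^s)\,|L^{\le n}|$ for all $n\ge s$.
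\end{lemma}

\begin{proof}
Write a word $w\in L$ of length $n+1$ as $uv$ with $\len(v)=s$. After reading $u$, the automaton can reach an accepting state, so it can do so in fewer than $s$ steps. Hence $u$ is the prefix of length $n+1-s$ of some word in $L^{\le n}$. This leaves at most $|L^{\le n}|$ choices for $u$ and $|\Sigma|^s$ for $v$.
\end{proof}

\begin{lemma}\label{l:pump}
Let $R\sub(\Sigma^*)^{k+1}$ be recognized by an automaton with $s$ states. If $(x_1,\ldots,x_k,y)\in R$ for some $y$, then this holds for some $y$ with $\len(y)\le\max_i\len(x_i)+s$.
\end{lemma}

\begin{proof}
If $y$ is longer than this, the automaton repeats a state after all the $x_i$ have ended. Deleting the letters read between the two visits gives a shorter $y$.
\end{proof}

Now let $Z$ be an FA-presentable abelian group, identified with a regular language $D$. Lemma~\ref{l:pump}, applied to the relation $x_1=x_2+y$, gives $r\ge1$ such that $D^{\le n}-D^{\le n}\sub D^{\le n+r}$ for all $n$. Fix $l$ so large that $0\in D^{\le l}$ and Lemma~\ref{l:growth} applies to $D$ for all $n\ge l$, and put
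\begin{equation}\label{eq:An}
A_n=D^{\le l+nr}.
\end{equation}
These finite sets have union $Z$ and satisfy (i) and (ii). Applying Lemma~\ref{l:growth} $r$ times gives (iii). If $Z$ is $p$-divisible, then Lemma~\ref{l:pump}, applied to the definable relation $x=py$, also shows that
\begin{enumerate}
\item[(iv)] there is an integer $h(p)\ge1$ such that $A_n\sub pA_{n+h(p)}$ for all $n$.
\end{enumerate}
The only other property of the prime $p$ that will matter is that
\begin{enumerate}
\item[(v)] $G_n$ has a subgroup of index $p$ for all sufficiently large $n$.
\end{enumerate}

If $Z=\Q$, then $G_n$ is infinite cyclic for all large $n$, so every prime satisfies (iv) and (v). The next theorem therefore shows that $\Q$ is not FA-presentable.

\begin{theorem}\label{th:comb}
If finite subsets $A_0,A_1,\ldots$ of an abelian group satisfy \textup{(i)--(iii)}, then only finitely many primes $p$ satisfy both \textup{(iv)} and \textup{(v)}.
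\end{theorem}

\begin{proof}
Let $p$ satisfy (iv) and (v). We first show that for every sufficiently large $n$,
\begin{equation}\label{eq:gaps}
[G_{k+1}:G_k]\ge p\quad\text{for some $k$ with } n<k\le n+h(p).
\end{equation}
By (v), the group $G=G_{n+1+h(p)}$ has a subgroup $H$ of index $p$. By (iv), we have $G_{n+1}\sub pG\sub H$. Hence
\[ \prod_{k=n+1}^{n+h(p)}[G_{k+1}:G_k]=[G:G_{n+1}] \]
is infinite or divisible by $p$. Since $p$ is prime, the same is true of one of the factors, which proves \eqref{eq:gaps}.

Suppose that there are infinitely many such primes. Put $d=C^3+1$ and choose $p_1,\ldots,p_d$ among them, in this order, so that
\[ p_i>C^{\,2+h(p_1)+\cdots+h(p_{i-1})}. \]
Take $n_{d+1}$ so large that \eqref{eq:gaps} holds for these $d$ primes and all $n\ge n_{d+1}$. For $i=d,d-1,\ldots,1$ in turn, use \eqref{eq:gaps} to find $n_i$ with
\[ n_{i+1}<n_i\le n_{i+1}+h(p_i)\quad\text{and}\quad [G_{n_i+1}:G_{n_i}]\ge p_i. \]
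Let $m=n_1+1$. For $1\le i\le d$,
\[ m+1-n_i=2+(n_1-n_i)\le 2+h(p_1)+\cdots+h(p_{i-1}), \]
and so $[G_{n_i+1}:G_{n_i}]\ge p_i>C^{m+1-n_i}$. Thus $J_m$ contains the $C^3+1$ distinct numbers $n_1,\ldots,n_d$, contrary to Lemma~\ref{l:count}.
\end{proof}

\section{Other groups}\label{s:other}

Suppose that a group $Z$ as in Theorem~\ref{th:main} is FA-presentable, and define $A_n$ by \eqref{eq:An}. We have already seen that (i)--(iii) hold, and that (iv) holds whenever $Z$ is $p$-divisible. To contradict Theorem~\ref{th:comb}, it remains to verify (v) for infinitely many such $p$.

\subsection{The torsion-free case}
For all large $n$, the group $G_n$ is nonzero, finitely generated, and torsion-free. It is thus isomorphic to $\Z^k$ for some $k\ge1$, which may depend on $n$. So (v) holds for every prime, and Theorem~\ref{th:main}(a) follows, whether or not $Z$ has finite rank.

\subsection{The torsion case}
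The group $Z=\bigoplus_{p\in I}\Z(p^\infty)$ is divisible. If $p\in I$, then for all large $n$ the finite abelian group $G_n$ contains an element of order $p$, and so has a subgroup of index $p$. Thus (v) holds for every $p\in I$, and Theorem~\ref{th:main}(b) follows.

\begin{remark}
A finitely generated abelian group, being a direct sum of cyclic groups, has a subgroup of index $p$ as soon as it has an element of order $p$ or of infinite order. The proof therefore applies to every abelian group that, for infinitely many primes $p$, is $p$-divisible and contains such an element.
\end{remark}

\end{document}
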